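\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\dv}{\operatorname{div}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\title[Two coupled saddle-nodes on invariant circles]{Two coupled saddle-nodes on invariant circles:\\ heteroclinic curves and monotonicity\\ in the mutualistic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Baesens and MacKay described the bifurcations of two systems with a saddle-node on an invariant circle (SNIC) under mutualistic coupling of small size $\delta$. The centre of their diagram was obtained for nearly symmetric systems, under suppositions about the heteroclinic curves. Here it is analysed for every mutualistic coupling. Each of the two principal heteroclinic curves is at most one arc, and the arcs cross at most once, in the sense that Baesens and MacKay conjectured. They cut off a region of size $\delta^2$, outside which the flows with four equilibria have the phase portrait of the uncoupled system. This order is sharp. The winding ratio is monotone along a foliation of a whole neighbourhood of the double SNIC. The limiting positions of the arcs involve two global coupling parameters besides the two known local ones. Contrary to the earlier description, there need not be a $T$ point, and rest can coexist with periodic spiking under mutual inhibition.
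\end{abstract}
\maketitle
\noindent{\bf Keywords}: saddle-node on invariant circle; heteroclinic bifurcation; Cherry flow; winding ratio.\\
\noindent{\bf MSC}: 37E35, 37G15, 34C37, 37N25

\section{Introduction}

In a saddle-node on an invariant circle (SNIC), two equilibria on a circle merge and leave a periodic orbit behind. It is the usual model for the onset of spiking in a class I neuron \cite{HI}. Two such units, weakly coupled, give a family of flows on a torus with two parameters $\mu=(\mu_1,\mu_2)$, one unfolding each SNIC.

Baesens and MacKay \cite{BM13} studied this family for a general coupling of size $\delta$. They singled out two coefficients $\delta_1,\delta_2$ and treated the \emph{mutualistic} case $\delta_1\delta_2>0$. There the flow has four equilibria in a wedge $W$, bounded by a cusped curve of saddle-node equilibria (sne). They showed that the uncoupled phase portrait, called the basic tartan, survives in the part of $W$ where $\min_j|\mu_j|\gg\delta^2(\log1/\delta)^4$. They also showed that the winding ratio varies monotonically where $\mu_1+\mu_2$ exceeds a multiple of $\delta$.

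Near the cusp their description is conditional. For symmetric systems they found that two curves of heteroclinic connection must cross, at a so-called $T$ point. They drew two arrangements with a single crossing \cite[Fig.~16]{BM13}, allowed that there might be more crossings, and conjectured that the second arrangement is impossible. Their diagram rests on the first one, and on the supposition that the curves issuing from the $T$ point reach the boundary of $W$.

Since then, Ashwin, Postlethwaite and Sieber \cite{APS} have analysed the local interaction of two saddle-nodes for both signs of $\delta_1\delta_2$, without reinjection round the torus. Simplest diagrams for monotone families of torus flows have been proposed in \cite{BM18} and realised in an example in \cite{BHM}. To our knowledge the questions above have remained open.

The aim of this paper is to answer them. We prove the following for the full system, at all small $\delta>0$.
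\begin{enumerate}
\item The conjecture holds, and needs no symmetry. Each principal heteroclinic curve is at most one arc. The arcs cross at most once, and then transversally and in the first arrangement. They bound the basic tartan region exactly. That region contains all of $W$ with $\max_j|\mu_j|$ above a constant times $\delta^2$, and this order is sharp (Theorem~\ref{thm:arcs}).
\item The winding ratio is monotone along a foliation of a full neighbourhood of $\mu=0$. Each saddle connection in $W$ occurs at most once on each leaf (Theorem~\ref{thm:mono}).
\item On the scale $\delta^2$ the splittings of the principal connections converge. The limits involve two further coupling parameters $\kappa_1,\kappa_2$. For an open set of couplings there is no $T$ point of any homotopy type (Theorem~\ref{thm:limit}).
\item For $\delta_1/\delta_2$ near $1$ we list all saddle connections in $W$. For symmetric systems the fan of curves from the $T$ point does reach the boundary of $W$ (Theorem~\ref{thm:sym}). Attractors can coexist in the mutually inhibitory case (Section~\ref{sec:attr}).
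\end{enumerate}

The general tools are classical: cooperative systems \cite{Hi}, rotated vector fields \cite{Du}, and Melnikov's formula, which was applied at saddle-nodes in \cite{Sch}. The main new step is to show that the separatrices bend in a definite sense (Lemma~\ref{lem:slope}), which fixes the signs of the Melnikov integrands. We follow the terminology of \cite{BGKM,BM13}. In particular, a closed curve has \emph{type} $(i,j)$ if it makes $i$ revolutions in $x_1$ and $j$ in $x_2$, and a flow is \emph{fully mode-locked} if all its orbits are bounded on the universal cover.

\section{Product system}

As in \cite[\S2]{BM13}, the uncoupled units are $\dot x_j=v_j(x_j,\mu_j)$ on $\R/L_j\Z$, $j=1,2$, where $v_j$ is $C^5$ and
\[
v_j=\mu_j+x_j^2+O(x_j^3),\qquad v_j(x_j,0)>0\ \text{ for }x_j\neq0,\qquad c_j:=\frac{\partial v_j}{\partial\mu_j}\ge\frac12 .
\]
For $\mu_1,\mu_2<0$ their product has a sink, a source and two saddles, at the intersections of two invariant circles of type $(1,0)$ with two of type $(0,1)$. A \emph{basic tartan} is a flow equivalent to this one by a homeomorphism homotopic to the identity.

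We work on the universal cover. A subscript $ij$ denotes translation by $(iL_1,jL_2)$. We use maximum norms, and in estimates $|x|$ is the distance to the nearest lattice point. Time is $\tau$, and $y\wedge y'=y_1y_2'-y_2y_1'$.

\section{Effect of weak coupling}

\subsection{First steps}

The coupled system is
\begin{equation}\label{eq:sys}
\dot x_j=V_j(x,\mu)=v_j(x_j,\mu_j)+\delta g_j(x,\mu),\qquad \|g\|_{C^5}\le M,
\end{equation}
where $g$ may depend on $\delta$. We assume $g_j(0,\mu)=\partial_jg_j(0,\mu)=0$. At the cost of one derivative, this is arranged by moving the origin to the point where $\partial_1V_1=\partial_2V_2=0$ and taking the value of $V$ there as the parameter. Put
\[
a_1=\partial_2g_1(0,0),\qquad a_2=\partial_1g_2(0,0).
\]
The coefficients $\delta_j$ of \cite{BM13} are $\delta a_j$ to leading order. Reversing $x$ and $\tau$ changes the signs of both, so we treat the mutualistic case by assuming $a_1,a_2\ge1/M$.

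Throughout, $\delta>0$ is small and $\mu$ lies in a small square $\mathcal U$ about $0$, independent of $\delta$. Constants depend only on $v_1,v_2$ and $M$ unless we say otherwise.

Since $V_j=v_j(x_j,0)+O(|\mu|+\delta|x|)$, for large $R$ we have
\begin{equation}\label{eq:out}
V\ne0\quad\text{and}\quad V_1,V_2\ge-O(|V|/R)\qquad\text{where }|x|\ge R\max(\delta,|\mu|^{1/2}).
\end{equation}
We call the excluded squares \emph{small boxes}. Orbits enter them through the left or bottom side and leave through the right or top side.

For a direction $e=(1,k)$ in the parameter plane, the turning of the vector field is measured by
\begin{equation}\label{eq:b}
b_e:=\partial_eV\wedge V=c_1V_2-kc_2V_1+O\big(\delta(1+|k|)|V|\big).
\end{equation}
By \eqref{eq:out}, if $k$ is confined to a compact subset of $(-\infty,0)$ and $R$ is large, then $b_e>0$ outside the small boxes.

Fix $\eta>0$ such that $\partial_2V_1>0$ and $\partial_1V_2>0$ in the \emph{large box} $|x|\le\eta$. The velocity along an orbit solves the variational equation. So in this box the positive and negative quadrants of velocities are forward invariant, and the other two are backward invariant. A half-orbit that stays in the box is therefore eventually monotone in each coordinate, and tends to an equilibrium \cite{Hi}.

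\subsection{Reduced system}

Put $x=\delta X$ and $\mu=\delta^2m$, and multiply time by $\delta$. On bounded sets of $(X,m)$ the vector field becomes $F=F^0+O(\delta)$ in $C^5$, where
\begin{equation}\label{eq:red}
F^0=(m_1+X_1^2+a_1X_2,\ m_2+X_2^2+a_2X_1)
\end{equation}
is the reduced system of \cite{BM13}. We write $Q_R=\{|X|\le R\}$ and $z=X_2-X_1$.

\subsection{Transit map}

Define
\[
\gamma_1(y)=\frac{g_1((0,y),0)}{v_2(y,0)},\qquad \kappa_1=\lim_{\rho\to0}\int_\rho^{L_2-\rho}\gamma_1(y)\,dy ,
\]
and define $\kappa_2$ by exchanging indices. The limit exists, with error $O(\rho)$, because $\gamma_1=a_1/y+O(1)$ on both sides of $y=0$. This cancellation is what removes the logarithms from the bound in \cite{BM13}.

The number $\delta\kappa_1$ is the net kick that a spike of the second unit gives to the first. Such kicks are familiar from pulse-coupled models \cite{HI}. Montbri\'o and Paz\'o \cite{MP} found that an electrical synapse produces one whose sign depends on the shape of the spike.

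\begin{lemma}\label{lem:transit}
There is $\eps_0>0$ with the following property. Let $\rho\le\eps_0$, $\delta\le\xi\le\eps_0\rho$, $|\mu_1|\le\xi^2$ and $|\mu|\le\eps_0^2\rho^2$. If $|x_1|\le2\xi$, the orbit through $(x_1,\rho)$, or through $(x_1,L_2-\rho)$, contains a graph $x_1=\chi(x_2)$ over $[\rho,L_2-\rho]$, with $\chi'=O(\xi/\rho)$ and
\[
\int_\rho^{L_2-\rho}|\chi'-\delta\gamma_1|\,dy=O\Big(\frac{\xi^2}{\rho}+\frac{\delta|\mu|}{\rho^2}\Big).
\]
In particular $\chi(L_2-\rho)-\chi(\rho)=O(\delta+\xi^2/\rho)$. The derivative of $\chi(x_2)$ with respect to the initial value is $1+O(\xi/\rho)$.
\end{lemma}

The proof is in Appendix A. Here and below, each statement has a \emph{mirror image}, obtained by exchanging the two units.

\section{The mutualistic case}

\subsection{Analysis of equilibria}\label{sec:eq}

We recall the description in \cite[\S\S3.1, 4.1]{BM13}. An \emph{outer} and a \emph{cusped} sne curve divide $\mathcal U$ into three regions. Beyond the outer curve there is no equilibrium. Between the curves there are a sink $p$ and a saddle. In the open wedge $W$ inside the cusped curve there are a sink $p$, a source $q$ and two saddles $s,t$. On the \emph{left branch} of the cusped curve $s=q$. On its \emph{lower branch}, which bounds $W$ on the right, $t=q$. At the cusp $\mu^c$ the point $s=t=q$ is a topological saddle. The non-zero eigenvalue of the degenerate equilibrium is positive on the cusped curve and negative on the outer one.

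We shall need the reasons for this. For bounded $m$ the equilibria form the graph of a map $X\mapsto m$ close to $(-X_1^2-a_1X_2,-X_2^2-a_2X_1)$. The latter is singular on the hyperbola $4X_1X_2=a_1a_2$. It has folds there, except for one cusp at $X=\frac12(a_1^{2/3}a_2^{1/3},a_1^{1/3}a_2^{2/3})$, and these singularities are stable \cite{GG}. As $\mu$ runs along the lower branch towards the cusp, $t$ moves down and to the right.

Now let $r=|\mu|^{1/2}\gg\delta$. An equilibrium must have $|x|\le2r$ and requires $\min_j\mu_j=-r^2$, say $\mu_2=-r^2$. In $|x|\le2r$ the $x_2$-nullcline then consists of two graphs $x_2=\pm r(1+o(1))$. On each of them
\begin{equation}\label{eq:null}
V_1=\mu_1+x_1^2(1+o(1))\pm\delta r(a_1+o(1))\qquad\text{as }r+\delta/r\to0,
\end{equation}
and this function is strictly convex in $x_1$ and increasing in $\mu_1$. In $W$ each graph therefore carries a saddle and a node.

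Two equilibria cannot share a coordinate, since $\partial_2V_1,\partial_1V_2>0$. So their order is constant on $W$ and can be read from \eqref{eq:red} with $m_1=m_2\ll0$. From left to right it is $p,t,q,s$, and from bottom to top it is $p,s,q,t$.

By invariance of the quadrants of velocities, separatrices are monotone in both coordinates within the large box. The descending unstable branches of $s$ and $t$ must then end at $p$. The lower right and upper left quadrants based at $q$ are backward invariant, so one stable branch of each saddle comes from $q$. The other four branches are labelled as in \cite{BM13}:
\begin{itemize}
\item $A$ enters $s$ from the lower right, and $C$ enters $t$ from the upper left;
\item $B$ leaves $s$, and $D$ leaves $t$, towards the upper right.
\end{itemize}
We use these labels whenever there are equilibria. Outside $\Wb$ we put $s=t$, so that $B=D$. On the outer curve $s=t=p$. At a degenerate equilibrium the labels refer to the separatrices bounding its hyperbolic sectors.

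The four branches lie in local stable, unstable, centre or strong invariant manifolds, which depend smoothly on the equilibrium \cite{HPS}. Hence they vary continuously with $\mu$. A branch that is tangent to the null direction on an sne curve lies in a parameter-dependent centre manifold, and so extends across that curve in a $C^1$ way.

\subsection{Return map}\label{sec:return}

Let $u=x_1/L_1+x_2/L_2$ and $\Sigma_n=\{u=n+\frac12\}$. By \eqref{eq:out}, outside the small boxes $u$ grows at least in proportion to arc length. So an orbit that passes from a small box to the boundary of the large box goes on to the next section. It follows that in each direction of time an orbit either reaches a section or tends to an equilibrium. We shall often use the fact that disjoint orbit arcs between a small box and a section keep their order.

Use $\theta=x_1/L_1$ as coordinate on every section. Let $f$ be the partially defined passage map from $\Sigma_{-1}$ to $\Sigma_0$. It is increasing and commutes with $\theta\mapsto\theta+1$, and by periodicity in $x_2$ it describes all later passages too. We write $A,C$ also for the coordinates of those branches on $\Sigma_{-1}$, and $B,D$ for theirs on $\Sigma_0$.

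In the large box $V_1<0$ on $A$ and $V_2<0$ on $C$, so these branches stay close to the axes. The axes are invariant when $\delta=\mu=0$. Thus, as $\delta,\mu\to0$,
\[
A=o(1),\qquad C=-\tfrac12+o(1),\qquad -o(1)\le D\le B\le\tfrac12+o(1).
\]
The branches $A$ and $C$, joined through $s,q,t$, cut off a forward invariant disc with base $(C,A)\subset\Sigma_{-1}$. All orbits inside it tend to $p$. Orbits outside the translates of the closed disc cannot tend to an equilibrium, so they reach $\Sigma_0$. Hence $f$ is undefined on $[C,A]$, and
\begin{equation}\label{eq:f}
f:(A,C+1)\to(B,D+1)\quad\text{is an increasing diffeomorphism.}
\end{equation}
In the same way, orbits through $(D,B)\subset\Sigma_0$ come from $q$. If there are no equilibria, $f$ is defined everywhere.

On $\Wb$ define the continuous functions
\[
H_1=D-A,\qquad H_2=C+1-B .
\]
Their zeros are the \emph{principal connections} $D\to A_{01}$ and $B\to C_{10}$. We have $D\to p_{01}$ exactly when $H_1<0$, and $B\to p_{10}$ exactly when $H_2<0$. If both hold, then $A_{01}$ and $C_{10}$ come from $q$, and the image in \eqref{eq:f} lies in $(C+1,A+1)$. So for $\mu\in W$,
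\begin{equation}\label{eq:tartan}
\text{the flow is a basic tartan}\iff H_1<0\text{ and }H_2<0 .
\end{equation}

Next we recall Melnikov's formula. For a family of solutions depending on $\mu$, put $\psi=\partial_ex\wedge V$ and $w=\exp(-\int\dv V\,d\tau)$. Then
\begin{equation}\label{eq:mel}
\frac{d}{d\tau}(w\psi)=w\,b_e .
\end{equation}
On a section, $\psi$ has the sign of $\partial_e\theta$. So $\partial_ef$ has the sign of $\int wb_e\,d\tau$ along the passage.

Along a branch that depends on $\mu$ in a $C^1$ way, $\psi=O(|V|)$. The exponential rate of $w|V|$ is minus the eigenvalue transverse to the branch. Suppose this eigenvalue is positive for an incoming branch, or negative for an outgoing one. Then $w\psi\to0$ at the equilibrium, and \eqref{eq:mel} gives
\begin{equation}\label{eq:signs}
b_e>0\text{ along the branch}\ \Longrightarrow\ \partial_eA<0,\ \ \partial_eC<0,\ \ \partial_eB>0,\ \ \partial_eD>0,\ \text{ respectively.}
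\end{equation}

\subsection{Dynamics outside the core}

\begin{lemma}\label{lem:outer}
There is $K$ such that the following hold when $r=|\mu|^{1/2}\ge K\delta$.
\begin{itemize}
\item[(a)] If $\mu_2\le-K\delta r$, then $x_2$ is bounded on every forward orbit.
\item[(b)] If $\mu\in\Wb$, then $H_1<0$ and $H_2<0$.
\item[(c)] If $\mu_1+\mu_2\ge r^2/2$, then $b_{(1,-1)}>0$ everywhere.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\rho=Rr$. We choose first $R$ large, then $K$ large, then $\mathcal U$ small.

(a) Let $\xi=\sqrt{-\mu_2}$ and $h=\xi^2/(8r)$. Consider the polygonal line through $(-\rho,h)$, $(-r,h)$, $(r,0)$, $(\rho,0)$. On it $V_2\le-\xi^2/2$. Its middle segment has slope $-\xi^2/(16r^2)$, and $|V_1|\le3r^2$ there. So the flow crosses the line downwards. Continue the line by the orbit of $(\rho,0)$. By the mirror image of Lemma~\ref{lem:transit}, this reaches $x_1=L_1-\rho$ with $|x_2|=O(\delta+\xi^2/\rho)<h$. Close up with a vertical segment, which the flow crosses to the right. We obtain a curve $\Gamma$ of type $(1,0)$ that no orbit crosses upwards. Since no orbit crosses $x_2=L_2/2$ downwards, (a) follows.

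(b) We may suppose $\mu_2=-r^2$. Then $s$ is below $\Gamma$ and $t$ is above it. Hence $B$ is below $\Gamma$ and $C_{10}$ is above it, so $H_2<0$.

For $H_1$, now let $\xi=\sqrt{-\mu_1}$. Since $t$ exists, \eqref{eq:null} gives $\frac12a_1\delta r\le\xi^2\le r^2$. In particular $\xi/\delta$ is large when $K$ is. The Jacobian determinant is non-positive at $t$ and $s$. There $\partial_2V_2\approx\pm2r$ and $\partial_1V_1=2x_1(1+o(1))+O(\delta r)$, so $x_1(t)\le\delta$ and $x_1(s)\ge-\delta$. With \eqref{eq:null} this yields
\[
-2\xi\le x_1(t)\le\delta,\qquad x_1(s)\ge\xi/2 .
\]
On $D$ the ratio $\zeta=V_1/V_2>0$ satisfies
\[
\dot\zeta=\partial_2V_1-(\partial_2V_2-\partial_1V_1)\zeta-\partial_1V_2\,\zeta^2\le M\delta-r\zeta
\]
as long as $x_1\le r/4$ and $x_2\le\rho$. It is bounded as $\tau\to-\infty$, so $\zeta\le M\delta/r$. Thus $D$ reaches $x_2=\rho$ with $-2\xi\le x_1\le(MR+1)\delta$. By Lemma~\ref{lem:transit} it reaches $x_2=L_2-\rho$ with $x_1\le O(R\delta+\xi/R)<\xi/2$. At that height $A_{01}$ has $x_1>x_1(s)$. So $H_1<0$.

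(c) For $|x|\le\rho$ we have $b_{(1,-1)}=\mu_1+\mu_2+x_1^2+x_2^2+o(r^2)>0$. Elsewhere use \eqref{eq:out} and \eqref{eq:b}.
\end{proof}

By the \emph{core} we mean the square $|m|\le K'$. Here $K'>4K^2$ is any constant so large that the core contains the cusp and every horizontal or vertical chord of $\Wb$ that meets $|m|\le K^2$. In the core we use $Q_R$ as the small box, with $R$ large and then $\delta$ small depending on $R$.

\subsection{Slopes of the separatrices}

In this subsection $\mu$ is in the core. To allow for general dependence on the parameters, put $P=\partial_mF=I+O(\delta)$ and $G=P^{-1}F$ on $Q_R$. For $e=(1,k)$ we have $\partial_eF\wedge F=(\det P)\,e\wedge G$. Hence
\begin{equation}\label{eq:bG}
b_e\text{ has the sign of }\ G_2-kG_1=G_1(\sigma-k),\qquad\text{where }\sigma=G_2/G_1 .
\end{equation}
Along orbits $\dot G=JG$, where $J=(\partial_XG)P=\partial_XF^0+O(\delta)$ in $C^3$. This matrix has positive off-diagonal entries. So $G$ lies in the same open quadrant as $F$ on each branch, and
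\begin{equation}\label{eq:ric}
\dot\sigma=-J_{12}(\sigma-\sigma^+)(\sigma-\sigma^-),\qquad \sigma^\pm(X)=\frac{z\pm\sqrt{z^2+a_1a_2}}{a_1}+O(\delta)\ \text{ in }C^1 .
\end{equation}
Here $\sigma^-<0<\sigma^+$ are the slopes of the eigenvectors of $J$. Both are strictly decreasing in $X_1$ and strictly increasing in $X_2$. In particular $\sigma^\pm(s)\le\sigma^\pm(t)$.

At an equilibrium $J=P^{-1}(\partial_XF)P$. So $\sigma$ tends there to $\sigma^-$ along $A$ and $C$, and to $\sigma^+$ along $B$ and $D$. Differentiating $G=0$ shows that the tangent to an sne curve spans the range of $J$. Hence each branch of the cusped curve, oriented towards the cusp, has direction $(1,\sigma^+)$, evaluated at the saddle-node.

Fix a large $k_0$, independent of $R$, such that $1/k_0<|\sigma^\pm|<k_0$ at all equilibria. The next lemma is proved in Appendix B.

\begin{lemma}\label{lem:slope}
For each large $R$ there is $c>0$ such that, for small $\delta$, the following hold in $Q_R$.
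\begin{itemize}
\item[(a)] $\sigma<\sigma^-(s)$ on $A$, and $\sigma^-(t)<\sigma<0$ on $C$.
\item[(b)] If $\sigma^+(t)>1+c$, then $\sigma>\sigma^+(t)$ on $D$.
\item[(c)] If $\sigma^+(t)\le1+c$, then $\sigma\le2$ on $D$. If $\sigma^+(t)\ge1-c$, then $\sigma\ge\frac12$ on $D$.
\end{itemize}
\end{lemma}

We also need to know where $A_{01}$ comes from.

\begin{lemma}\label{lem:back}
There are $R_0,M_1$ such that the following hold for $R\ge R_0$, small $\delta$, and $\mu\in\Wb$ in the core.
\begin{itemize}
\item[(a)] The branch $A_{01}$ runs from the top of $Q_R$ to the bottom of $(Q_R)_{01}$ with $dx_1/dx_2=O(R^{-1/2})$. At both ends $|X_1|\le M_1\sqrt R$.
\item[(b)] If $H_1>0$, then before this it runs from the right side of $(Q_R)_{-1,0}$ to the left side of $Q_R$. At both ends $|X_2|\le M_1\sqrt R$.
\item[(c)] If $H_1\le0$, then $\sigma^+(t)>1+c$.
\end{itemize}
\end{lemma}

\begin{proof}
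(a) On $A$ we have $F_1<0$, so $X_1=O(\sqrt R)$ in $Q_R$. Apply Lemma~\ref{lem:transit} backwards, with $\rho=R\delta$ and $\xi$ a multiple of $\sqrt R\,\delta$.

(b) Since $B-1<A<D$, the orbit comes from $\Sigma_{-1}$ and passes above and to the left of the curve $C\cup t\cup D$. So $X_2\ge X_2(t)$ on it in $Q_R$. By (a) it meets $Q_{R_0}$. In $Q_R$ we have $F_2>0$ above a height $O(\sqrt R)$, so in backward time the orbit stays below a height $O(\sqrt R)$. It therefore entered through the left side, with $X_2=O(\sqrt R)$. Now apply the mirror image of Lemma~\ref{lem:transit}.

(c) If $D\le A$, then by (a) the branch $D$ leaves $Q_R$ through the top with $X_1\le M_1\sqrt R$. For $R_0$ large this forces $\sigma>2$ somewhere on it, and Lemma~\ref{lem:slope}(c) applies.
\end{proof}

\subsection{The principal heteroclinic connections}

In the terminology of \cite{BM13}, a zero of $H_1$ is an \emph{$E$ point} if it is on the lower branch and an \emph{$S$ point} if it is on the left branch. For $H_2$ the branches are exchanged. A \emph{$T$ point} is a parameter in $W$ with a heteroclinic cycle through both saddles, such as a common zero of $H_1$ and $H_2$. The conjecture of \cite[\S4.4]{BM13} excludes the arrangement in which the curves cross and the $E$ points are nearer to the cusp than the $S$ points.

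\begin{theorem}\label{thm:arcs}
There are $K,c'>0$ such that the following hold for \eqref{eq:sys} for all small $\delta$.
\begin{itemize}
\item[(a)] If $H_1(\mu^c)\le0$, then $H_1<0$ on $\Wb\setminus\{\mu^c\}$. Otherwise $\{H_1=0\}$ is a single arc, $C^1$ in $W$. It is a graph over $\mu_2$, rising from a point $E_1$ of the lower branch to a point $S_1$ of the left branch, and $H_1>0$ exactly on the side containing the cusp. The mirror statement holds for $H_2$, with end points $E_2,S_2$.
\item[(b)] The two arcs meet at most once in $W$. If they meet, they cross transversally, and on each branch the $S$ point lies strictly between the $E$ point and the cusp.
\item[(c)] For $\mu\in W$ the flow is a basic tartan exactly when $H_1,H_2<0$. This holds if $|\mu|\ge K^2\delta^2$ and fails if $|\mu-\mu^c|\le c'\delta^2$.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:outer}(b), all zeros of $H_1$ lie in $|m|<K^2$. At a zero, Lemma~\ref{lem:back} gives $\sigma^+(t)>1+c$. It also gives $|V_1|\le O(R^{-1/2})V_2$ on the parts of $A$ and $D$ between $Q_R$ and the sections. Both properties persist on a neighbourhood $\mathcal N$ of the zero set in $\Wb$. Use \eqref{eq:b} outside $Q_R$, and \eqref{eq:bG} with Lemma~\ref{lem:slope}(a,b) inside. For $\mu\in\mathcal N$ we obtain
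\begin{equation}\label{eq:cone}
b_{(1,k)}>0\ \text{ on $A$ and on $D$}\qquad\text{whenever }\ \sigma^-(s)\le k\le\sigma^+(t).
\end{equation}
By \eqref{eq:signs}, $\partial_{(1,k)}H_1>0$ in $\mathcal N\cap W$ for these $k$. They include $k=0$ and $k=1$.

We claim that in $\mathcal N$ the function $H_1$ also increases strictly along each branch towards the cusp. On the left branch the direction is $(1,\sigma^+(s))$, which is allowed in \eqref{eq:cone}. There $t$ is hyperbolic and the eigenvalue transverse to $A$ is positive, so \eqref{eq:signs} applies to both $D$ and $A$.

On the lower branch the direction is $(1,\sigma^+(t))$, which is also allowed, and \eqref{eq:signs} applies to $A$. The branch $D$ is the strong unstable manifold of the saddle-node $t$, and is smooth along the sne curve. The point $t$ moves down and to the right, while $V$ points up and to the right on $D$. Hence $\psi>0$ on $D$ near $t$. By \eqref{eq:mel} and \eqref{eq:cone} it stays positive. This proves the claim.

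(a) Traverse a branch towards the cusp, or a horizontal chord of $\Wb$ from left to right. Then $H_1$ is strictly increasing near each of its zeros, including any at the ends. So once it is non-negative, it is positive from then on.

If $H_1(\mu^c)\le0$, it follows that $H_1<0$ on both branches, and hence on every chord. If $H_1(\mu^c)>0$, each branch has exactly one zero, since $H_1<0$ far from the cusp. A chord contains a zero, necessarily unique, exactly when $H_1\le0$ at its left end and $H_1\ge0$ at its right end. This means that its height is in $[\mu_2(E_1),\mu_2(S_1)]$. The chord ending at $E_1$ has $H_1<0$ at its left end, so this interval has positive length. The zero set is compact, so it is a continuous graph, and it is $C^1$ in $W$ by the implicit function theorem.

(b) Put $e=(1,\sigma^-(s))$ and $e'=(1,1)$. At points of $W$ near any common zero in $\Wb$, \eqref{eq:cone} and its mirror image give
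\[
\partial_eH_1>0,\qquad\partial_{e'}H_1>0,\qquad\partial_eH_2<0,\qquad\partial_{e'}H_2>0 .
\]
So the first arc has tangent $e'-\alpha e$ with $\alpha>0$. This vector points upwards, and $H_2$ has positive derivative along it. Thus on the way from $E_1$ to $S_1$ the function $H_2$ is strictly increasing near each of its zeros, and it has at most one. If it has one in $W$, the crossing is transversal and $H_2(E_1)<0<H_2(S_1)$. By (a) for $H_2$, this is the stated order.

(c) The first two assertions are \eqref{eq:tartan} and Lemma~\ref{lem:outer}(b). For a basic tartan in the core, Lemma~\ref{lem:back}(c) and its mirror image give $\sigma^+(t)>1+c$ and $\sigma^+(s)<1$. This is impossible if $c'$ and $\delta$ are small, since $s$ and $t$ are then close in the coordinates $X$.
\end{proof}

The proof also bounds the slope of the first arc: $1/\sigma^-(s)<d\mu_1/d\mu_2<1/\sigma^+(t)<1$.

\subsection{Monotonicity of the winding ratio}

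Extend $f$ to a map $\bar f$ of $\R$, commuting with $\theta\mapsto\theta+1$, by setting $\bar f=B$ on $[C,A]$. Then $\bar f$ is non-decreasing and right-continuous. Such a map has a rotation number $\omega=\lim\bar f^n(\theta)/n$, independent of $\theta$ and non-decreasing in the map \cite{RT}. Hence all unbounded forward orbits make revolutions in $x_1$ and $x_2$ in the same ratio $\omega:1-\omega$. We call $\omega\in[0,1]$ the \emph{winding ratio}, and regard it as defined only when such an orbit exists.

\begin{theorem}\label{thm:mono}
For small $\delta$, the square $\mathcal U$ has a $C^1$ foliation by curves of negative slope, oriented by increasing $\mu_1$, with the following properties.
\begin{itemize}
\item[(a)] On each leaf the winding ratio is non-decreasing, and it takes each irrational value at most once.
\item[(b)] In $W$, a connection from $B$ or $D$ to a given translate of $A$ or $C$ occurs at most once on each leaf, and splits there at non-zero speed. Its locus is thus a $C^1$ one-dimensional submanifold, transverse to the leaves.
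\end{itemize}
\end{theorem}

\begin{proof}
Call $e=(1,k)$, with $-k_0\le k\le-1/k_0$, \emph{good} at $\mu$ if $\partial_ef>0$ on the domain of $f$ and, when $\mu\in W$, also $\partial_eA<0$ and $\partial_eC<0$. This condition is convex in $k$. We show in Appendix C that every point of the core has a neighbourhood with a $C^1$ field of good directions. For any $k$ in this range, $b_e>0$ on $B$ and $D$, by \eqref{eq:b} and \eqref{eq:bG}. So $\partial_eB,\partial_eD>0$ wherever \eqref{eq:signs} applies.

Let
\[
U_1=\{\mu_2\le\min(-2K^2\delta^2,\ \mu_1,\ -\mu_1/2)\},
\]
and let $U_0$ be its mirror image. On $U_1$ we have $|\mu|\le2|\mu_2|$, so Lemma~\ref{lem:outer}(a) applies. Thus $\omega=j$ on $U_j$ wherever it is defined. By Lemma~\ref{lem:outer}(b) there are no saddle connections in $W\cap U_j$. The rest of $\mathcal U$ is covered by the core and the set $U=\{\mu_1+\mu_2\ge|\mu|/2,\ |\mu|\ge4K^2\delta^2\}$. Near $U$ the direction $(1,-1)$ is good, by Lemma~\ref{lem:outer}(c).

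A partition of unity now gives a $C^1$ field $e=(1,k)$ on $\mathcal U$, with $k<0$, which equals $(1,-1)$ on $U$ and is good outside $U_0\cup U_1$. Its integral curves are the leaves. They cannot enter $U_0$ or leave $U_1$. So it suffices to consider the interval of a leaf between these sets, parametrised by $\lambda=\mu_1$. We show that $y(\lambda)=\bar f_\lambda(\theta)$ is non-decreasing there, for each $\theta\in(-\frac34,\frac14]$.

Off $\Wb$ we have $B=D$ whenever there are equilibria. So $y$ is continuous, because on $[C,A]$ the map $\bar f$ is squeezed between values of $f$ just outside. The set of $\lambda$ for which $f_\lambda(\theta)$ is defined is open, and $y'>0$ on it. At other $\lambda$ we have $y=B$. Locally $B$ is the restriction of a function with positive derivative, even at the outer sne curve. Splitting a short interval at its first and last points of the second kind shows that $y$ is strictly increasing.

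The leaf meets $\Wb$ in at most one interval, since the branches have positive slope. It enters by the left branch and leaves by the lower one. On this interval $A,C$ decrease strictly and $B,D$ increase strictly. So $\theta$ passes through at most three stages, in this order: $\theta<C$, where $y<D$; then $\theta\in[C,A]$, where $y=B$; then $\theta>A$, where $y>B$. Again $y$ is strictly increasing.

It remains to exclude downward jumps at the ends of this interval. There is none on entry, because $y=\inf_{\theta'>\theta}f_\lambda(\theta')$ is upper semicontinuous. On exit $y$ is continuous if $\theta\neq A,C$. Indeed, on the lower branch $s$ and $p$ are hyperbolic, and at the cusp the squeezing argument applies. The exceptional values of $\theta$ follow by right-continuity. Thus $\bar f_\lambda$ and its rotation number are non-decreasing.

Suppose the rotation number were constant and irrational on some $[\lambda,\lambda']$. We may take this interval inside $W$ or disjoint from $\Wb$. Then $\bar f_{\lambda'}-\bar f_\lambda$ and its one-sided limits are positive, so it exceeds some $\eps>0$. An orbit of $\bar f_\lambda$ is ordered like an orbit of the irrational rotation. So it contains a point with $\theta+i-\eps<\bar f_\lambda^n(\theta)<\theta+i$, for some integers $i$ and $n\ge1$. The rotation number is then less than $i/n$ at $\lambda$ and at least $i/n$ at $\lambda'$, a contradiction. This proves (a).

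A connection is an equation such as $f^n(D)-A=i$. By the chain rule the left side has positive derivative along $e$. Also $\bar f^n(D)-A$ is strictly increasing on the part of the leaf in $W$ under consideration. This proves (b).
\end{proof}

\subsection{The limit of weak coupling}

For the reduced system \eqref{eq:red}, with $m$ in its closed wedge, put
\[
\Phi_1(m)=\lim_{R\to\infty}\big(X_1^D(R)-X_1^A(-R)\big)\ \text{ if }\sigma^+(t)>1,\qquad\Phi_1(m)=+\infty\ \text{ otherwise}.
\]
Here $X_1^D$ and $X_1^A$ give the branches as graphs over $X_2$. Let $\Phi_2$ be the mirror image. These functions depend on the coupling only through $a_1,a_2$. Let $m^c$ be the cusp of the reduced system.

\begin{theorem}\label{thm:limit}
The limit defining $\Phi_j$ exists and is finite. Let $\delta\to0$ with the $a_j$ and $\kappa_j$ fixed.
\begin{itemize}
\item[(a)] If $\mu\in\Wb$ and $\mu/\delta^2\to m$, then $L_jH_j(\mu)/\delta\to\Phi_j(m)+\kappa_j$.
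\item[(b)] If $a_1>a_2$, then $\kappa_*=-\Phi_2(m^c)$ is finite. For $\kappa_2>\kappa_*$ and small $\delta$, both arcs of Theorem~\ref{thm:arcs} are present. For $\kappa_2<\kappa_*$ and small $\delta$, we have $B\to p_{10}$ throughout $W$, so there is no $T$ point of any homotopy type.
\end{itemize}
\end{theorem}

\begin{proof}
Consider first the reduced system. On $A$ we have $X_1^2=O(|X_2|)$. On $D$ the ratio $X_1/X_2$ also tends to $0$ if $\sigma^+(t)>1$. Indeed, the proof of Lemma~\ref{lem:slope}(b) with $\delta=0$ gives $\sigma>\sigma^+(t)$ on all of $D$, so $\ell=\limsup X_1/X_2\in[0,1)$. Since $dX_1/dX_2=(X_1/X_2)^2+o(1)$, we get $\ell\le\ell^2$, so $\ell=0$.

The estimate of Appendix A now applies to both branches for large $|X_2|$, with $\delta=1$, $d=|X_2|$ and $\gamma_1=a_1/X_2$. It shows that $dX_1/dX_2-a_1/X_2$ is integrable at infinity. So $X_1-a_1\log|X_2|$ converges on each branch, and $\Phi_1$ is the difference of the two limits.

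(a) Suppose $\sigma^+(t)>1$ at $m$. In $Q_R$ the branches of the full system converge to those of the reduced one. Apply Lemma~\ref{lem:transit} to $D$ and $A_{01}$, with $\rho=R\delta$ and $\xi$ a multiple of $\delta\log R$. Measuring their separation on $\Sigma_0$ rather than horizontally changes it by a factor $1+O(\xi/\rho)$. Hence
\[
\frac{L_1H_1}{\delta}=X_1^D(R)-X_1^A(-R)+\kappa_1+O\Big(\frac{\log^2R}{R}\Big)+o(1).
\]
Let $\delta\to0$ and then $R\to\infty$.

Suppose instead that $\sigma^+(t)\le1$ at $m$. By Lemma~\ref{lem:slope}(c), for each large $R$ and small $\delta$ the branch $D$ leaves $Q_R$ to the right of the point $(R^{2/3},R)$. Compare the orbit of this point with $A_{01}$, using Lemmas~\ref{lem:transit} and \ref{lem:back}(a). This gives $L_1H_1/\delta\ge\frac12R^{2/3}$, so the limit is $+\infty$.

(b) At the cusp of the reduced system, $\sigma^+=(a_2/a_1)^{2/3}<1$. So $\Phi_1(m^c)=+\infty$ and $\Phi_2(m^c)$ is finite. Apply (a) at $\mu=\mu^c$, and then Theorem~\ref{thm:arcs}(a). If $H_2<0$, both unstable branches of $s$ end at sinks, so $s$ belongs to no cycle.
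\end{proof}

Adding to $g_2$ a bump supported away from the origin changes $\kappa_2$ by any desired amount and leaves $a_1,a_2$ alone. So $\delta_1,\delta_2$ do not determine even the number of principal heteroclinic curves. The expectation in \cite[\S4.4]{BM13} that some $T$ point survives far from symmetry fails for an open set of couplings.

\subsection{Nearly balanced and symmetric coupling}

Call the family \emph{symmetric} if it is its own mirror image. Let $\mathcal T\subset W$ be the open set where both $B$ and $D$ end at $p_{11}$.

\begin{theorem}\label{thm:sym}
There is $c''>0$ such that the following hold if $|a_1-a_2|\le c''$ and $\delta$ is small.
\begin{itemize}
\item[(a)] Both arcs of Theorem~\ref{thm:arcs} are present. Where $H_1>0>H_2$ the flow is fully mode-locked, with $D\to p_{11}$ and $B\to p_{10}$. The only saddle connections possible in $W$ are
\[
D\to A_{n,n+1},\quad B\to C_{n+1,n}\quad(n\ge0),\qquad D\to C_{11},\quad B\to A_{11}.
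\]
\item[(b)] The set $\mathcal T$ contains all points of $W$ near the cusp. For $\mu\in\mathcal T$ there is a non-empty open set of points whose backward orbits tend to periodic orbits of type $(1,1)$.
\item[(c)] Let the family be symmetric. Then the arcs cross at a point $T$ of the diagonal, and $\mathcal T$ contains the open segment from $T$ to the cusp. Each of $D\to A_{n,n+1}$ and $D\to C_{11}$ occurs along an arc from $T$ to the left branch. Their mirror images occur along arcs from $T$ to the lower branch.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:outer}(b) we may work in the core. Consider the reduced system with $a_1=a_2$. An equilibrium with $z=0$ forces $m_1=m_2$, and then reflection exchanges $s$ and $t$. So $z(t)$ does not vanish in the open wedge, and it is positive there. Thus $\sigma^+(t)\ge1$ on the closed wedge. By continuity and Lemma~\ref{lem:slope}(c), for small $c''$ and $\delta$ the full system has $\sigma\ge\frac12$ on $D\cap Q_R$.

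Suppose $H_1>0$. By Lemma~\ref{lem:back}(b), the branch $A_{11}$ leaves $Q_R$ through the right side with $X_2\le M_1\sqrt R$. For large $R$, the branch $D$ leaves above it. Hence $D<f^{-1}(A+1)$. Together with the mirror image, this gives on $\Wb$
\begin{equation}\label{eq:trap}
\begin{aligned}
H_1>0&\ \Longrightarrow\ D<C+1\ \text{ and }\ f(D)<A+1,\\
H_2>0&\ \Longrightarrow\ B>A\ \text{ and }\ f(B)>C+1 .
\end{aligned}
\end{equation}

(a) At the cusp $B=D$, so $H_1+H_2=C+1-A>0$. By \eqref{eq:trap}, positivity of either term implies that of the other. So both arcs are present.

If $H_1>0\ge H_2$, then $f$ maps $(A,C+1)$ into $(C+1,D+1)$, and maps $(A,D]$ into $(C+1,A+1)$. So $D\to p_{11}$, and every orbit crosses boundedly many sections. The case $H_2>0\ge H_1$ is the mirror image.

If $H_1,H_2>0$, then $f$ maps $(A,D]$ into $(B,A+1)$, and maps $[B,C+1)$ into $(C+1,D+1)$. So the iterates of $D$ alternate between translates of $(B,C+1)$ and $(A,D)$ for as long as they stay in the domain of $f$. A connection requires $f^{2n}(D)=A+n$, which is $D\to A_{n,n+1}$, or $f^{2n+1}(D)=C+1+n$. The second is impossible for $n\ge1$. Indeed $f^2(D)<D+1$, so $f^{2n+1}(D)-n<f(D)<C+1$. The argument for $B$ is the same.

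(b) At the cusp, \eqref{eq:trap} gives $C+1<f(B)=f(D)<A+1$, and the inequalities persist nearby. For $\mu\in\mathcal T$ we have $C+1<f(D)<f(B)<A+1$. So the increasing map $\theta\mapsto f^{-2}(\theta+1)$ sends $(A,D)$ into a compact subinterval. Its orbits converge to fixed points, which are periodic orbits of type $(1,1)$.

(c) The cusp is on the diagonal, where $H_1=H_2$. This function is positive at the cusp and negative far from it. It has exactly one zero $T$, by Theorem~\ref{thm:arcs}(b). Appendix D shows that the open segment from $T$ to the cusp lies in $\mathcal T$.

Let $Y=\{\mu\in W:\mu_1\le\mu_2,\ H_1\ge0\}\setminus\{T\}$. From any point of $Y$, the leaf of Theorem~\ref{thm:mono} leads forward to that segment, since $H_1$ increases along it. On the way $H_2$ decreases and $f(B)-A$ increases. With \eqref{eq:trap}, this shows that $B\to p_{11}$ throughout $Y$. By the proof of (a), the possible fates of $D$ in $Y$ can be listed as
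\[
A_{01},\ p_{12},\ A_{12},\ p_{23},\ A_{23},\ \dots,\ \text{unbounded},\ C_{11},\ p_{11}.
\]
Fix a connection $Z$ in this list, other than the first. The set where the fate precedes $Z$ is open in $Y$, and so is the set where it follows $Z$. To see this, note that strict inequalities for iterates of $D$ persist. Near a parameter with $D\to A_{n,n+1}$, only the adjacent fates can appear, because $B\to p_{11}$. Near a parameter with $D\to C_{11}$, either the loop persists, or $D\to p_{11}$, or $D$ follows the loop arbitrarily many times.

Every leaf through a point of the segment close to $T$ crosses $Y$ in a short arc, from fate $A_{01}$ to fate $p_{11}$. By connectedness this arc contains a point with fate $Z$. The locus of $Z$ is closed in $Y$. By Theorem~\ref{thm:mono}(b) it is a curve crossing each leaf at most once, transversally. It avoids $\{H_1=0\}$, the diagonal and a neighbourhood of the cusp. So, continued away from $T$, it must end on the left branch.
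\end{proof}

\section{Consequences for attractors}\label{sec:attr}

\subsection{Mutually excitatory case}

Let $a_1,a_2>0$. In the basic tartan region every orbit off the stable manifolds of the saddles and the source tends to the sink. By Theorem~\ref{thm:arcs} this covers all of $W$ except a piece of size $\delta^2$. In the nearly balanced case the same conclusion holds wherever $H_1$ or $H_2$ is negative. By Lemma~\ref{lem:outer}(a), the second unit can spike only finitely often when $\mu_2\le-K\delta|\mu|^{1/2}<0$. By Theorem~\ref{thm:mono}, the firing ratios of spiking attractors occur in their natural order along each leaf, including the leaves that pass round the cusp.

\subsection{Mutually inhibitory case}

For $a_1,a_2<0$ we reverse $x$ and $\tau$. The source $q$ becomes a sink, present throughout $W$. Let the coupling be nearly balanced and $\mu\in\mathcal T$. By the proof of Theorem~\ref{thm:sym}(b) there is also a trapping annulus, in which every orbit tends to a periodic orbit of type $(1,1)$. So rest coexists with periodic spiking on an open set of parameters. For symmetric families this set contains the whole segment from the $T$ point to the cusp.

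This corrects \cite[\S5.2]{BM13}, where the equilibrium is said to attract almost every orbit throughout $W$. Bistability between rest and antiphase spiking, created at a heteroclinic cycle, has been observed in a particular phase model in \cite{KLZO}.

\section{Conclusion}

For every mutualistic coupling, the basic tartan is lost in $W$ across at most two arcs, within $O(\delta^2)$ of the origin. When the arcs cross, they do so as Baesens and MacKay conjectured. In the limit the tartan is present where $\Phi_j+\kappa_j<0$ for both $j$, and absent where either is positive. The winding ratio is monotone along a foliation of the whole parameter square.

We have not counted the periodic orbits of a given type. Nor have we excluded further components, away from the $T$ point, of the loci of the non-principal connections. The global dynamics in the mixed case $\delta_1\delta_2<0$ is not treated here.

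\section*{Appendix A: Estimates for the transit map}

We prove Lemma~\ref{lem:transit}. Write $y=x_2$, $d=\min(y,L_2-y)$ and $\Lambda=1+\log(d/\rho)\le d/\rho$. The integral of $\gamma_1$ from either end of $[\rho,L_2-\rho]$ to $y$ is $O(\Lambda)$. Choose $M_2$ such that $2\xi+\delta|\int\gamma_1|\le(M_2-1)\xi\Lambda$, and follow the orbit for as long as $|x_1|\le M_2\xi\Lambda$. For small $\eps_0$ this implies $|x_1|\le d$. Using $g(0,\mu)=0$, we get
\[
V_2=v_2(y,0)+O(|\mu|+\delta d),\qquad V_1=\delta g_1((0,y),0)+O(\xi^2\Lambda^2+\delta|\mu|d).
\]
Here $v_2(y,0)$ is comparable to $d^2$ and dominates its error term, while $g_1((0,y),0)=O(d)$. Hence
\[
\frac{V_1}{V_2}-\delta\gamma_1(y)=O\Big(\frac{\xi^2\Lambda^2}{d^2}+\frac{\delta|\mu|}{d^3}\Big).
\]
The right side has integral $O(\xi^2/\rho+\delta|\mu|/\rho^2)=O(\eps_0\xi)$, which is less than $\xi$ for small $\eps_0$. So the bound on $|x_1|$ is never attained, and the orbit crosses the whole interval. The same formula gives $\chi'=O(\xi/\rho)$. Finally, $\partial_1(V_1/V_2)=O(\xi\Lambda/d^2)$ has integral $O(\xi/\rho)$, which gives the last assertion.

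\section*{Appendix B: Comparison of slopes}

We prove Lemma~\ref{lem:slope}. By \eqref{eq:ric}, $\sigma$ increases when it is between $\sigma^-(X)$ and $\sigma^+(X)$, and decreases when it is outside.

(a) On $A$ the point moves up and to the left, so $\sigma^-(X)<\sigma^-(s)$. Also $\sigma<0$. If $\sigma\ge\sigma^-(s)$ at some time, then $\sigma$ increases strictly from then on. This contradicts $\sigma\to\sigma^-(s)$. On $C$ we have $\sigma^-(X)>\sigma^-(t)$. If $\sigma\le\sigma^-(t)$ at some time, then $\sigma$ decreases strictly from then on, which is again impossible.

(b) Along $D$,
\begin{equation}\label{eq:drift}
\frac{d}{dX_1}\sigma^+(X)=\beta(z)(\sigma-1)+O(\delta)\qquad\text{for bounded }\sigma,
\end{equation}
where $\beta$ lies between positive constants depending on $R$. By \eqref{eq:ric}, $\sigma$ is indeed bounded, by $\max_{Q_R}\sigma^+$. Consider the maximal initial interval of time on which $\sigma>1+c/2$. For small $\delta$, \eqref{eq:drift} gives $\sigma^+(X)>\sigma^+(t)$ on it. If $\sigma\le\sigma^+(t)$ at some time in the interval, then $\dot\sigma>0$ at that time and all earlier ones. This contradicts $\sigma\to\sigma^+(t)$ as $\tau\to-\infty$. So $\sigma>\sigma^+(t)>1+c$ on the interval, which therefore lasts until $D$ leaves $Q_R$.

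(c) Let $\bar\sigma$ be the larger of $1+c$ and the supremum of $\sigma^+(X)$ over the past of the orbit. If $\sigma>\bar\sigma$ at some time, then $\sigma$ was larger still at all earlier times, contradicting $\sigma^+(t)\le1+c$. So $\sigma\le\bar\sigma$. By \eqref{eq:drift} and Gronwall's inequality, $\bar\sigma-1\le M_3(c+\delta)$ in $Q_R$, where $M_3$ depends on $R$. Choose $c$ with $M_3c<\frac12$. The argument uses only that $D$ is an outgoing branch, so exchanging the coordinates gives the second assertion, after reducing $c$.

\section*{Appendix C: Good directions}

Let $e=(1,k)$ with $-k_0\le k\le-1/k_0$. For large $R$ we have $b_e>0$ outside the translates of $Q_R$. In $Q_R$ the function $G_2-kG_1$ has Hessian $\operatorname{diag}(2|k|,2)+O(\delta)$, so it is strictly convex. By \eqref{eq:bG}, the set $N=\{X\in Q_R:b_e\le0\}$ is convex. There are three cases.

\emph{No equilibria.} Put $h(\ell)=\min_{Q_R}(G_2+\ell G_1)$ for $1/k_0\le\ell\le k_0$. The minimum is attained at a unique interior point, and
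\[
h(\ell)=m_2+\ell m_1-\frac{a_1^2\ell^2}4-\frac{a_2^2}{4\ell}+O(\delta).
\]
As $k_0$ is large, $h$ has an interior maximum. There $h'=G_1=0$ and $h=G_2$ at the minimising point $X_*$. Suppose $h\le0$. The system $\dot X=G(X)$ is cooperative, so both components of $G$ stay non-positive along its orbit from $X_*$. This orbit cannot reach $\partial Q_R$, so it tends to an equilibrium, a contradiction. Hence $h>0$. So $b_e>0$ everywhere for $k=-\ell$, and this persists for nearby $\mu$.

\emph{A hyperbolic saddle.} Let $k$ be the value of $\sigma^-$ at such a saddle. It is a $C^1$ function of $\mu$ nearby, and $\sigma^-(s)\le k\le\sigma^-(t)$. By Lemma~\ref{lem:slope}(a), $b_e>0$ on $A$ and $C$, as well as on $B$ and $D$. In $W$, \eqref{eq:signs} then gives $\partial_eA,\partial_eC<0$.

The set $N$ contains $p$ and $s$, so by strict convexity it has interior. Thus $N\setminus\{s,t\}$ is connected. It misses the curves $A\cup s\cup B$ and $C\cup t\cup D$, so it lies in the same component as $p$ of their complement between $\Sigma_{-1}$ and $\Sigma_0$. That component meets $\Sigma_{-1}$ only in $(C,A)$. Hence $b_e>0$ along every passage from $\Sigma_{-1}$ to $\Sigma_0$, and $\partial_ef>0$.

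\emph{The cusp, or a point of the outer curve.} Take $k$ constant, equal to $\sigma^-(s)$ at the given parameter. Let $\mathcal B$ be the open set of points between $\Sigma_{-1}$ and $\Sigma_0$ that tend to a hyperbolic sink without meeting $\Sigma_0$. At the cusp, the previous argument gives $N\setminus\{s\}\subset\mathcal B$. On the outer curve, $(1,k)$ spans the range of $\partial_XG(s)$. So $s$ is a critical point of $G_2-kG_1$, and $N=\{s\}$. In both cases $b_e\ge0$ off $\mathcal B$, with equality only at translates of $s$, and $\dv V(s)\neq0$.

Choose a smooth periodic function $\phi$, supported in the small boxes, with $\phi(s)\dv V(s)<0$. For small $\eps>0$,
\[
\tilde b=b_e+\eps\,(V\cdot\nabla\phi-\phi\dv V)
\]
is positive off $\mathcal B$. So $\{\tilde b\le0\}$ is, modulo translation, a compact subset of $\mathcal B$, and this persists for nearby $\mu$. Thus $\tilde b>0$ along every passage. Since $w(\tilde b-b_e)=\eps\,d(w\phi)/d\tau$, we get $\int wb_e\,d\tau=\int w\tilde b\,d\tau>0$, so $\partial_ef>0$. At the cusp, \eqref{eq:signs} applies to the $C^1$ extensions of $A$ and $C$. So $\partial_eA,\partial_eC<0$ nearby as well.

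\section*{Appendix D: Expansion on the diagonal}

Let the family be symmetric, with $a_1=a_2=a$. Let $\mu\in W$ have $\mu_1=\mu_2$ and $H_1=H_2>0$. By \eqref{eq:trap} and symmetry, to show $\mu\in\mathcal T$ it suffices to prove $f(D)>C+1$. Suppose instead that $D\le f^{-1}(C+1)$.

Let $R\ge R_0$. By the mirror image of Lemma~\ref{lem:back}, the branch $C_{10}$ crosses the top of $(Q_R)_{0,-1}$, the bottom of $Q_R$ and the right side of $Q_R$, each within $M_1\sqrt R$ of an axis. By supposition $D_{0,-1}$ is not to the right of it. So $D$ leaves $Q_R$ through the top, and by symmetry $B$ leaves through the right side, within the same distance of an axis. Hence every orbit from $(A,D)\subset\Sigma_{-1}$ enters $Q_R$ through the bottom and leaves through the right side, within $M_1\sqrt R$ of the axes. Applying this to one fixed large radius shows that, for all larger $R$, the rescaled time spent in $Q_R$ is at least some $\tau_0>0$ independent of $R$.

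The diagonal $z=0$ is invariant, so in $Q_R$
\[
\dot z=z\,(X_1+X_2-a+O(\delta)),\qquad\dv F=2(X_1+X_2)+O(\delta).
\]
For a solution $\Delta X$ of the variational equation, $\psi=\Delta X\wedge F$ satisfies $\dot\psi=\psi\dv F$. Therefore
\[
\frac{d}{d\tau}\log\frac{|\psi|}{z^2}=2a+O(\delta)\ge a .
\]
At entry $F_2/z^2=1+O(R^{-1/2})$, and at exit $F_1/z^2=1+O(R^{-1/2})$. So the passage through $Q_R$ expands lengths on its sides by at least $e^{a\tau_0}(1-O(R^{-1/2}))$. By Lemma~\ref{lem:transit}, and since $L_1=L_2$, the passages between $Q_R$ and the sections together contribute a factor $1+O(R^{-1/2})$ to $f'$. For large $R$ we conclude that $f'>1$ on $(A,D)$. Then
\[
f(D)-B>D-A=C+1-B,
\]
which contradicts the supposition.

\begin{thebibliography}{XXXXX}
\bibitem[APS]{APS} Ashwin P, Postlethwaite C, Sieber J, Local interaction of two systems with saddle-node bifurcations: mutualistic and mixed cases, arXiv:2605.03557 (2026)
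\bibitem[BGKM]{BGKM} Baesens C, Guckenheimer J, Kim S, MacKay RS, Three coupled oscillators: mode-locking, global bifurcations and toroidal chaos, Physica D 49 (1991) 387--475
\bibitem[BHM]{BHM} Baesens C, Homs-Dones M, MacKay RS, Example of simplest bifurcation diagram for a monotone family of vector fields on a torus, arXiv:2207.04031
\bibitem[BM13]{BM13} Baesens C, MacKay RS, Interaction of two systems with saddle-node bifurcations on invariant circles: I. Foundations and the mutualistic case, Nonlinearity 26 (2013) 3043--3076; section and figure numbers refer to arXiv:1309.6954
\bibitem[BM18]{BM18} Baesens C, MacKay RS, Simplest bifurcation diagrams for monotone families of vector fields on a torus, Nonlinearity 31 (2018) 2928--2981
\bibitem[Du]{Du} Duff GFD, Limit-cycles and rotated vector fields, Ann Math 57 (1953) 15--31
\bibitem[GG]{GG} Golubitsky M, Guillemin V, Stable Mappings and Their Singularities (Springer, 1973)
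\bibitem[Hi]{Hi} Hirsch MW, Systems of differential equations which are competitive or cooperative. I: Limit sets, SIAM J Math Anal 13 (1982) 167--179
\bibitem[HPS]{HPS} Hirsch MW, Pugh CC, Shub M, Invariant Manifolds, Lecture Notes in Mathematics 583 (Springer, 1977)
\bibitem[HI]{HI} Hoppensteadt FC, Izhikevich EM, Weakly Connected Neural Networks (Springer, 1997)
\bibitem[KLZO]{KLZO} Korotkov AG, Levanova TA, Zaks MA, Osipov GV, Dynamics in a phase model of half-center oscillator: two neurons with excitatory coupling, arXiv:2011.04634
\bibitem[MP]{MP} Montbri\'o E, Paz\'o D, Exact mean-field theory explains the dual role of electrical synapses in collective synchronization, Phys Rev Lett 125 (2020) 248101
\bibitem[RT]{RT} Rhodes F, Thompson CL, Rotation numbers for monotone functions on the circle, J London Math Soc 34 (1986) 360--368
\bibitem[Sch]{Sch} Schecter S, The saddle-node separatrix-loop bifurcation, SIAM J Math Anal 18 (1987) 1142--1156
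\end{thebibliography}
\end{document}
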